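\documentclass[a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Jd}{Jd}
\newcommand{\wo}{\tilde{w}_0}
\newcommand{\Vle}{V^{\leq}}
\newcommand{\Vlt}{V^{<}}

\begin{document}

\title{A short proof of Smilga's criterion for Milnorian representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smilga gave conditions on a representation $V$ of a semisimple real Lie
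group~$G$ under which no subgroup of $G \ltimes V$ with Zariski-dense linear
part acts properly discontinuously on~$V$. We give a short direct proof of his
theorem. For two suitable elements $g, h$ of such a subgroup, we write down a
bounded sequence of points whose images under the maps $g^n h g^{-n}$ are also
bounded. The only tools are the Bruhat decomposition and Benoist's theorem on
the limit cone. The representation need not be irreducible.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

An action of a group $\Gamma$ on a finite-dimensional real vector space $V$ is
\emph{properly discontinuous} if each compact set meets its image under
$\gamma$ for only finitely many $\gamma \in \Gamma$. Auslander's
conjecture~\cite{Aus64} predicts that a group acting in this way by affine
maps, with compact quotient, is virtually solvable. Milnor~\cite{Mil77} asked
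whether compactness of the quotient could be dispensed with, and Margulis
\cite{Mar83, Mar87} showed that it cannot, by constructing proper affine
actions of nonabelian free groups on~$\mathbb{R}^3$. The survey \cite{DDGS22}
gives the history of the subject.

One would like to know which linear groups arise from such actions. Following
Smilga~\cite{Smi20}, a representation $V$ of a semisimple group $G$ is called
\emph{Milnorian} if $G \ltimes V$ has no nonabelian free subgroup that acts
properly discontinuously and has Zariski-dense linear part. The following
results are known.
\begin{itemize}
\item Abels, Margulis and Soifer showed that the standard representation of
$\SO^+(n+1,n)$ is Milnorian exactly when $n$ is even~\cite{AMS02}, and that the
standard representation of $\SO^+(p,q)$ is Milnorian when
$|p-q| \geq 2$~\cite{AMS11}.
\item Smilga~\cite{Smi22} showed that a Milnorian representation must satisfy
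condition~\ref{itm:w0} below, and conjectured the converse.
\item In \cite{Smi20} he proved the converse for irreducible representations
that satisfy two further conditions.
\end{itemize}
The proof of the last result rests on the theory of generalized Schottky groups
and Margulis invariants developed in~\cite{Smi22}. Our purpose is to prove it
without that theory.

\subsection{Basic notations}

Let $V$ be a finite-dimensional real vector space and $G \subset \GL(V)$ a
connected semisimple Lie group with Lie algebra~$\mathfrak{g}$. We view
$G \ltimes V$ as a group of affine maps of~$V$, and write $\ell(g) \in G$ for
the linear part of~$g$. We use the following standard objects
(see~\cite{Kna96}):
\begin{itemize}
\item a Cartan subspace $\mathfrak{a}$, a system $\Sigma^+$ of positive
restricted roots, and the corresponding open and closed Weyl chambers
$\mathfrak{a}^{++}$ and~$\mathfrak{a}^+$;
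\item the centralizer $L = MA$ of $\mathfrak{a}$ in $G$, where
$A = \exp \mathfrak{a}$ and $M$ is compact, and its Lie algebra~$\mathfrak{l}$;
\item the sum $\mathfrak{n}^-$ of the negative restricted root spaces, and the
minimal parabolic subgroup $P^- = \exp(\mathfrak{n}^-) L$, with Lie
algebra~$\mathfrak{p}^-$;
\item the longest element $w_0$ of the restricted Weyl group $W$, and a
representative $\wo \in G$ of it. The involution $-w_0$ preserves
$\mathfrak{a}^{++}$.
\end{itemize}

The space $V$ is the direct sum of its restricted weight spaces $V^\lambda$,
$\lambda \in \mathfrak{a}^*$. The group $L$ preserves each of them, and
$\wo V^\lambda = V^{w_0 \lambda}$. The space $V^0$ of $A$-fixed vectors
contains the space $V^L$ of $L$-fixed vectors. For $X \in \mathfrak{a}$ we put
\[
\Vlt_X := \bigoplus_{\lambda(X) < 0} V^\lambda, \qquad
\Vle_X := \bigoplus_{\lambda(X) \leq 0} V^\lambda .
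\]

The \emph{Jordan projection} $\Jd(a)$ of $a \in G$ is the unique
$X \in \mathfrak{a}^+$ such that the hyperbolic Jordan component of $a$ is
conjugate to~$e^X$. It satisfies $\Jd(a^{-1}) = -w_0 \Jd(a)$. The element $a$
is \emph{loxodromic} if $X = \Jd(a)$ lies in $\mathfrak{a}^{++}$. In that case
the centralizer of $X$ is~$L$, so $a$ is conjugate in $G$ to $m e^X$ for some
$m \in M$.

\subsection{Statement of main result}

\begin{mainthm}[Smilga \cite{Smi20}]
Let $G \subset \GL(V)$ be a nontrivial connected semisimple group. Assume that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \label{itm:w0} $\wo$ acts trivially on $V^L$;
\item \label{itm:L} $V^0 = V^L$;
\item \label{itm:X0} some $X_0 \in \mathfrak{a}$ with $w_0 X_0 = -X_0$ lies in
the kernel of no nonzero restricted weight of~$V$.
\end{enumerate}
Then no subgroup $\Gamma \subset G \ltimes V$ whose linear part is
Zariski-dense in $G$ acts properly discontinuously on~$V$. In particular, $V$
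is Milnorian.
\end{mainthm}

In \cite{Smi20} the representation is also assumed to be irreducible, which we
do not need. The trivial group is tacitly excluded there. Its representations
are Milnorian, since translations commute, but a lattice of translations does
act properly discontinuously.

\subsection{Strategy of the proof}

In Section~\ref{sec:g} we find in $\Gamma$, up to conjugation, an element
$g(x) = sx + \mu$ whose translation vector $\mu$ is fixed by $L$ and by~$\wo$.
As in \cite[Section~4.2]{Smi20}, it is supplied by Benoist's theorem. In
Section~\ref{sec:sequences} we observe that $g^n$ brings back to a bounded set
the $n$-th term of certain arithmetic progressions in~$V$, and that any
$h \in \Gamma$ whose linear part lies in the open Bruhat cell sends one such
progression to another. It follows, in Section~\ref{sec:conclusion}, that the
maps $g^n h g^{-n}$ violate properness. Section~\ref{sec:quasi_split} is a
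complement and is not used for the Main Theorem.

Playing $g$ against a conjugate of $g^{-1}$ is an old idea. It comes from
Margulis's opposite sign lemma \cite{Mar83, Mar87} (see also
\cite[Section~6]{DGK16}) and its use in~\cite{AMS02}. The closest argument
known to us is that of Abels, Margulis and Soifer in
\cite[Proposition~2.9]{AMS20}. They also follow an arithmetic progression of
points, but under the hypothesis that $\mu$ is fixed by the whole linear part,
so that $g$ and its conjugates have parallel axes. What we add is that
invariance under $L$ and $\wo$ is enough, thanks to the Bruhat decomposition
(which serves in \cite[Section~4.1]{Smi20} to describe transversality of
flags). The vector $\mu$ is the Margulis invariant of~$g$, but we never have to
estimate the Margulis invariant of a product, or to construct a free subgroup.

\section{Construction of a balanced element}
\label{sec:g}

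From now on, $\Gamma$ is a subgroup of $G \ltimes V$ with $\ell(\Gamma)$
Zariski-dense in~$G$. Conjugating $\Gamma$ in $G \ltimes V$ affects neither
this property nor properness. In this section we use conditions
\ref{itm:w0}--\ref{itm:X0} to find an element of the following kind.

\begin{definition}
An affine map $g(x) = sx + \mu$ is \emph{balanced} if:
\begin{enumerate}[label=(B\arabic*)]
\item \label{B1} $s = m e^X$ with $m \in M$ and $X \in \mathfrak{a}^{++}$;
\item \label{B2} $\mu$ is fixed by $L$ and by $\wo$;
\item \label{B3} $\Vle_X + \wo \Vle_X = V$ and $\Vle_X \neq V$.
\end{enumerate}
\end{definition}

\begin{theorem}[Benoist {\cite[Theorem~1.2]{Ben97}}]
\label{thm:benoist}
Let $\Lambda$ be a Zariski-dense subgroup of~$G$, not necessarily discrete. The
closure $\mathcal{C}$ of the union of the rays $\mathbb{R}_{\geq 0} \Jd(a)$,
$a \in \Lambda$, is convex and has nonempty interior in~$\mathfrak{a}$.
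\end{theorem}

\begin{proposition}
\label{prop:g}
Under conditions \ref{itm:w0}--\ref{itm:X0}, some conjugate of $\Gamma$
contains a balanced element.
\end{proposition}

\begin{proof}
Let $\mathcal{C}$ be the cone of Theorem~\ref{thm:benoist} for
$\Lambda = \ell(\Gamma)$, and consider the open cone
\[
U := \{ X \in \mathfrak{a}^{++} \mid \lambda(X)\,\lambda(w_0 X) < 0
\text{ for every nonzero restricted weight } \lambda \}.
\]
For each nonzero restricted weight $\lambda$, the linear form
$Y \mapsto \lambda(Y - w_0 Y)$ is nonzero, as it takes the value
$2\lambda(X_0)$ at~$X_0$. Choose $Y$ in the interior of $\mathcal{C}$, hence in
$\mathfrak{a}^{++}$, at which none of these forms vanishes, and let
$Z := Y - w_0 Y$. Since $w_0 Z = -Z$, we have $Z \in U$. Since $\mathcal{C}$ is
a convex cone, and is $(-w_0)$-invariant because $\Lambda$ is a group, we also
have $Z \in \mathcal{C}$. Thus $U$ meets~$\mathcal{C}$, and there is
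$g \in \Gamma$ with $X := \Jd(\ell(g)) \in U$. After conjugating by an element
of~$G$, its linear part $s$ satisfies~\ref{B1}.

For $\lambda \neq 0$, the eigenvalues of $s$ on $V^\lambda$ have modulus
$e^{\lambda(X)} \neq 1$. So we can write $g(0) = \mu + (1-s)c$ with
$\mu \in V^0$ and $c \in V$. Moving the origin to $c$ gives $g(x) = sx + \mu$,
and \ref{B2} follows from \ref{itm:L} and~\ref{itm:w0}.

As $X \in U$, every restricted weight is nonpositive on $X$ or on $w_0 X$,
which says that $\Vle_X + \wo \Vle_X = V$. Finally, there is a nonzero
restricted weight~$\lambda$. Otherwise $\mathfrak{a} = 0$, so $G = L$ and
$V = V^0$, and $G$ would be trivial by~\ref{itm:L}. One of the weights
$\lambda$ and $w_0 \lambda$ is positive on~$X$, so $\Vle_X \neq V$. This
proves~\ref{B3}.
\end{proof}

\section{Construction of two bounded sequences}
\label{sec:sequences}

Suppose that $\Gamma$ contains a balanced element $g(x) = sx + \mu$, with
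$s = me^X$, and write $\Vlt$ and $\Vle$ for $\Vlt_X$ and $\Vle_X$. For an
$M$-invariant norm on $V$, we have
\begin{equation}
\label{eq:norm}
\|s^n v\| = e^{n \lambda(X)} \|v\| \qquad \text{for all } v \in V^\lambda .
\end{equation}
A vector in the root space of $-\alpha$, where $\alpha \in \Sigma^+$, maps
$V^\lambda$ into $V^{\lambda - \alpha}$. As $\alpha(X) > 0$, it follows that
$\mathfrak{n}^- \Vle \subset \Vlt$. Since $L$ preserves $\Vle$ and fixes
$\mu \in V^0 \subset \Vle$, we get
\begin{equation}
\label{eq:P}
p \Vle = \Vle \quad\text{and}\quad p\mu - \mu \in \Vlt
\qquad \text{for all } p \in P^- .
\end{equation}

\begin{lemma}
\label{lem:bounded}
For all $y \in \Vle$ and $p \in P^-$, the sequence
$\bigl( g^n(y - n\,p\mu) \bigr)_{n \geq 0}$ is bounded.
\end{lemma}

\begin{proof}
Since $s\mu = \mu$, we have $g^n(x) = s^n (x + n\mu)$. Hence
\[
g^n(y - n\,p\mu) = s^n y - n\,s^n (p\mu - \mu).
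\]
The first term is bounded by \eqref{eq:norm}. The second tends to $0$ by
\eqref{eq:norm} and~\eqref{eq:P}.
\end{proof}

\begin{lemma}
\label{lem:h}
There exist $h \in \Gamma$, $p, q \in P^-$ and $y, z \in \Vle$ such that
$\Vle + \ell(h) \Vle = V$ and
\begin{equation}
\label{eq:h}
h(y - n\,q\mu) = z - n\,p\mu \qquad \text{for all } n \geq 0.
\end{equation}
\end{lemma}

\begin{proof}
In the Bruhat decomposition $G = \bigsqcup_{w \in W} P^- \tilde{w} P^-$, the
cell $P^- \wo P^-$ is Zariski-open: it is defined by the rank condition
$\mathfrak{p}^- + \Ad(a) \mathfrak{p}^- = \mathfrak{g}$ on $a \in G$. So there
is $h \in \Gamma$ whose linear part has the form $a = p\,\wo\,q^{-1}$ with
$p, q \in P^-$. By \eqref{eq:P} and~\ref{B3},
\[
\Vle + a \Vle = p\,(\Vle + \wo \Vle) = V .
\]
We can therefore write $h(0) = z - ay$ with $y, z \in \Vle$, which means that
$h(y) = z$. By~\ref{B2} we also have $a(q\mu) = p\,\wo\mu = p\mu$, and
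\eqref{eq:h} follows.
\end{proof}

\section{Proof of non-properness}
\label{sec:conclusion}

\begin{proposition}
\label{prop:nonproper}
If $\Gamma$ contains a balanced element $g$, then it does not act properly
discontinuously on~$V$.
\end{proposition}

\begin{proof}
Take $h, p, q, y, z$ as in Lemma~\ref{lem:h}, and let
$\gamma_n := g^n h g^{-n} \in \Gamma$. By~\eqref{eq:h},
\[
\gamma_n \bigl( g^n(y - n\,q\mu) \bigr) = g^n(z - n\,p\mu).
\]
By Lemma~\ref{lem:bounded}, one closed ball $B$ contains the points
$g^n(y - n\,q\mu)$ and $g^n(z - n\,p\mu)$ for all $n \geq 0$. Hence
$\gamma_n B \cap B \neq \emptyset$ for all $n \geq 0$.

It remains to check that the $\gamma_n$ are pairwise distinct. If two of them
were equal, $\ell(h)$ would commute with $s^k$ for some $k \geq 1$. It would
then preserve the set of vectors whose forward orbit under $s^k$ is bounded,
which is $\Vle$ by~\eqref{eq:norm}. We would get
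$V = \Vle + \ell(h)\Vle = \Vle$, contrary to~\ref{B3}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{prop:g} we may assume that $\Gamma$ contains a balanced
element, and Proposition~\ref{prop:nonproper} applies.
\end{proof}

\section{A complement on quasi-split groups}
\label{sec:quasi_split}

Proposition~\ref{prop:nonproper} also reaches some representations that do not
satisfy~\ref{itm:L}. Recall that $G$ is \emph{quasi-split} if $\mathfrak{l}$ is
abelian.

\begin{proposition}
Suppose that $G$ is nontrivial and quasi-split, and that $w_0 = -\mathrm{Id}$
on~$\mathfrak{a}$. Then condition~\ref{itm:w0} alone implies the conclusion of
the Main Theorem.
\end{proposition}

\begin{proof}
The centralizer of $\mathfrak{a}$ in the complexification of $G$ is connected,
being the centralizer of a torus. It contains $L$, so $V^L$ is the space of
vectors annihilated by~$\mathfrak{l}$. Here $\mathfrak{l}$ is a Cartan
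subalgebra, so $\ker(e^Y - 1) = V^L$ for generic $Y \in \mathfrak{l}$. The
Zariski-open set $\{a \in G \mid \dim \ker(a-1) \leq \dim V^L\}$ is therefore
nonempty.

The loxodromic elements of a Zariski-dense subgroup of $G$ are themselves
Zariski-dense in $G$ (\cite{BL93, Pra94}; see \cite[Theorem~6.36]{BQ16}). So,
up to conjugation, $\Gamma$ contains an element $g$ whose linear part
$s = me^X$ satisfies \ref{B1} and lies in this open set. As $s \in L$, we have
$\ker(s-1) = V^L$. As $s$ is semisimple, $V = V^L \oplus (1-s)V$. Moving the
origin, we get $g(x) = sx + \mu$ with $\mu \in V^L$, and \ref{itm:w0}
gives~\ref{B2}.

Since $w_0 X = -X$, we have $\Vle_X + \wo \Vle_X = V$. Since
$\mathfrak{l} \neq \mathfrak{g}$, we have $\mathfrak{a} \neq 0$, so $X$ is
nonzero. Being traceless and diagonalizable over~$\mathbb{R}$, it has a
positive eigenvalue, and $\Vle_X \neq V$. Thus $g$ is balanced and
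Proposition~\ref{prop:nonproper} applies.
\end{proof}

Together with \cite{Smi22}, this confirms Smilga's conjecture for these groups.
They include $\SU(n,n)$, $\SU(n+1,n)$, $\SO^+(n+2,n)$, and the complex simple
groups of types other than $A_n$ ($n \geq 2$), $D_{2n+1}$ and~$E_6$. We make no
claim about the conjecture in general.

\end{document}
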